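\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\hahn}{\mathbb{H}}
\newcommand{\prob}{\mathbf{Pr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\title{Deciding Decisiveness of Dynamic\\ Probabilistic Pushdown Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov chain is decisive with respect to a target if almost every path enters the target or a state from which the target is unreachable. This property is decidable for probabilistic pushdown automata (pPDA) with constant weights, and for some classes of one-counter machines with polynomial weights. We prove that decisiveness with respect to a regular set is decidable for \emph{all} pPDA whose weights are polynomials in the stack height. No irreducibility, homogeneity or non-criticality assumption is needed. Almost-sure termination, reachability and repeated reachability are decidable as well. The proof rests on a structure theorem: as functions of the height, the return probabilities of such an automaton have asymptotic Puiseux expansions, which can be computed to any order. In contrast, decisiveness is undecidable when the polynomials may count each stack symbol separately.
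\end{abstract}

\section{Introduction}

\head{Decisive Markov chains.}
Probabilistic programs with unbounded data generate infinite Markov chains, and the basic quantity attached to such a chain is the probability of reaching a target. Abdulla, Ben Henda and Mayr~\cite{AHM07} identified the property, called decisiveness, under which path enumeration approximates this probability. The same property characterises the almost-sure termination of statistical model checking~\cite{BBH24}. One therefore wants to decide it from a finite description of the chain.

\head{Constant and dynamic weights.}
For pPDA with constant weights, the probabilities of popping a symbol form the least solution of a finite polynomial system~\cite{EKM06,EY09}. Decisiveness is then decided in the theory of the reals. Finkel, Haddad and Ye~\cite{FHY23} began the study of weights that vary with the current state, which are needed to express effects such as congestion. They proved that computable weights make decisiveness undecidable with one counter and one control state. For polynomial weights they obtained decidability for random walks, and for homogeneous one-counter machines, in which the control state evolves as an irreducible chain independent of the counter. The study was continued for one-counter machines and Petri nets in~\cite{FHYJF25}.

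Pushdown automata with polynomial weights are considered in~\cite{FHY23b,BBH24}, which give approximation methods under sufficient conditions. As noted in~\cite{BBH24}, the technique of~\cite{EKM06} does not apply to them. To our knowledge the decidability of decisiveness, and even of almost-sure termination, was open for this model.

\head{Two obstacles.}
First, the finite system becomes an infinite one, with a block of unknowns for each height and a boundary condition at infinity. With one counter, hitting probabilities solve a linear recurrence in the height. With a stack, the recurrence is nonlinear.

Second, one cannot replace the transition probabilities by their limits. A walk that goes down with weight $n$ and up with weight $n+c$ returns almost surely if and only if $c\le 1$, although the limit does not depend on $c$. Criteria of Lamperti type~\cite{Lam60,LW15} handle such effects once an expansion of the drift is given. For a pushdown automaton it is not even clear that the relevant quantities have an expansion. They might oscillate or involve logarithms.

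\head{Our contributions.}
\begin{itemize}
\item We show that the return probabilities of every pPDA with weights polynomial in the height have computable asymptotic Puiseux expansions (Theorem~\ref{thm:expansion}).
\item We deduce that decisiveness with respect to regular sets is decidable (Theorem~\ref{thm:main}). This contains the decidability of decisiveness for constant weights and for the one-counter classes of~\cite{FHY23}, though not the associated complexity bounds.
\item We show that the height cannot be replaced by the vector of symbol counts (Proposition~\ref{prop:parikh}).
\item The proof introduces two tools. One is a Knaster--Tarski theorem for monotone semi-algebraic \emph{difference} equations over Hahn series (Theorem~\ref{thm:fix}). The other is an effective comparison between numerical and formal solutions of sublinear recurrences (Proposition~\ref{prop:profile}).
\end{itemize}

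\head{Origin of the techniques.}
Solving a parametrised fixed point equation in a real closed field of series goes back to Bewley and Kohlberg~\cite{BK76}, whose equation contains no shift. Describing cuts by first-order differential conditions is a theme of~\cite{ADH17}. Lemma~\ref{lem:puiseux} is a difference analogue of the differential Puiseux theorems of~\cite{GS91,Mat09} (see~\cite{CF12} for $q$-differences), and its proof adapts an argument of Kaplansky~\cite{Kap42}. The route from Hahn solutions to Puiseux solutions is also taken, for a differential equation, in~\cite{Yuan26}. Inductive upper bounds are used as certificates for constant weights in~\cite{WK23}.

\head{Organisation.}
Section~\ref{sec:model} presents the model, the main theorems and the equations. Section~\ref{sec:formal} solves these equations in formal series. Section~\ref{sec:sublinear} studies sublinear recurrences. Section~\ref{sec:framing} shows that the formal solution describes the actual probabilities. Section~\ref{sec:decisiveness} treats decisiveness, and Section~\ref{sec:conclusion} concludes. One algebraic lemma is proved in the Appendix.

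\section{Polynomial probabilistic pushdown automata}\label{sec:model}

\subsection{Definitions and main results}

\head{Notations.}
Vectors are compared coordinatewise, and $x>0$ means that all coordinates are positive. A scalar in a vector expression stands for a constant vector. We write $x^+=\max(x,0)$ and $\|x\|=\max_i|x_i|$. In a Markov chain, $\prob_s(\mathbf F A)$ is the probability of reaching $A$ from $s$, and $\prob_s(\mathbf{GF}A)$ that of visiting $A$ infinitely often. The set of states that can reach $A$ is $Pre^*(A)$, and a bar denotes complement.

\begin{definition}[\cite{AHM07}]
A Markov chain is \emph{decisive} w.r.t.\ $s_0$ and $A$ if $\prob_{s_0}\big(\mathbf F(A\cup\overline{Pre^*(A)})\big)=1$.
\end{definition}

\begin{definition}[Polynomial pPDA]
A \emph{polynomial pPDA} is a tuple $(Q,\Gamma,\Delta,W)$ where:
\begin{itemize}
\item $Q$ is a finite set of control states and $\Gamma$ is a finite stack alphabet;
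\item $\Delta$ is a finite set of rules $pX\to qw$ with $p,q\in Q$, $X\in\Gamma$ and $w\in\Gamma^*$;
\item for each $t\in\Delta$, $W_t\in\rat[n]$ is positive at every integer $n\geq1$.
\end{itemize}
\end{definition}

A configuration $pXu\in Q\Gamma^*$ has \emph{head} $pX$ and \emph{height} $n=|Xu|$. From it, a rule $t:pX\to qw$ leads to $qwu$ with probability
\[
\pi_t(n)=W_t(n)\Big/\sum_{t'\text{ with left side }pX}W_{t'}(n).
\]
Configurations where no rule applies are absorbing. A path \emph{terminates} if it empties the stack. A set $A$ of configurations is \emph{regular} if $\{w\mid qw\in A\}$ is regular for each $q$.

The \emph{return probability} $x^*_n[p,X,q]$ is the probability that a path starting with head $pX$ and height $n$ reaches height $n-1$, and does so for the first time in state $q$.

\begin{theorem}\label{thm:expansion}
For every polynomial pPDA and every triple $(p,X,q)$ there are an integer $m\geq1$ and real algebraic numbers $c_0,c_1,\ldots$ such that, for every $K\in\nat$,
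\[
x^*_n[p,X,q]=\sum_{k<Km}c_k\,n^{-k/m}+O(n^{-K})\qquad(n\to\infty).
\]
The finite sum is computable from the automaton and $K$.
\end{theorem}

\begin{theorem}\label{thm:main}
Given a polynomial pPDA, a configuration $s_0$ and a regular set $A$, each of the following is decidable:
\begin{enumerate}
\item almost-sure termination from $s_0$;
\item decisiveness w.r.t.\ $s_0$ and $A$;
\item $\prob_{s_0}(\mathbf FA)=1$;
\item $\prob_{s_0}(\mathbf{GF}A)=1$.
\end{enumerate}
\end{theorem}

\begin{example}
Take the rules $pX\to p$ and $pX\to pXX$ with weight $n$, and $pX\to f$ and $fX\to f$ with weight $1$. Then $u_n=1-x_n^*[p,X,p]$ satisfies $1-u_n-n(u_n-u_{n+1})=n\,u_nu_{n+1}$. Substituting the expansion gives $u_n\sim n^{-1/2}$, so fractional exponents do occur.
\end{example}

\head{Observation.}
A counter of value $k$ is a stack of height $k+1$ whose lowest cells carry special symbols. Large decrements are split into deterministic steps. So Theorem~\ref{thm:main} covers all polynomial one-counter machines in the sense of~\cite{FHY23}.

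\subsection{The equations of the return probabilities}

We may assume a \emph{normal form}: every head has a rule, and each rule is a pop $pX\to q$ or a push $pX\to rYZ$. Indeed, a head without rules receives the rule $pX\to pX$. A rule $pX\to qY$ becomes $pX\to q\#Y$ followed by $q\#\to q$, for a new symbol $\#$. Longer words are pushed in deterministic steps through new states. These changes preserve the return and termination probabilities.

Let $I$ be the set of triples with positive return probability. It does not depend on $n$, and it is computable by pushdown reachability~\cite{BEM97}. We assume $I\neq\emptyset$, since otherwise Theorem~\ref{thm:expansion} is trivial. Vectors are indexed by $I$, and coordinates outside $I$ are read as $0$. Put
\[
F_n(x,x')[p,X,q]=\sum_{t:\,pX\to q}\pi_t(n)+\sum_{t:\,pX\to rYZ}\pi_t(n)\sum_{q'\in Q}x'[r,Y,q']\;x[q',Z,q].
\]
Conditioning on the first step gives $x_n^*=F_n(x^*_n,x^*_{n+1})$. As in~\cite{EKM06}, an induction on the length of paths shows that for every $N\geq 1$:
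\begin{equation}\label{eq:least}
\text{if } x_n\geq0 \text{ and } F_n(x_n,x_{n+1})\le x_n \text{ for all } n\geq N, \text{ then } x_n^*\le x_n \text{ for all } n\geq N.
\end{equation}

Write $F_n(x,x')=F_n(0,0)+B_n(x')x$, where the matrix $B_n(x')$ is linear in $x'$. Let $D_n$ be the set of $x'\geq0$ for which $\Id-B_n(x')$ has a nonnegative inverse. Equivalently, $B_n(x')$ has spectral radius below $1$. For $y\in D_n$ and $w\geq0$ define
\[
G_n(y)=(\Id-B_n(y))^{-1}F_n(0,0),\qquad \Psi_{n,y}(w)=G_n(y)-G_n\big((y-w)^+\big).
\]

\begin{lemma}\label{lem:G}
Let $n$ be a real number at which all the $\pi_t$ are positive.
\begin{enumerate}
\item $D_n$ is downward closed and open in $\real_{\geq0}^I$. For $y\in D_n$, the vector $G_n(y)$ solves $x=F_n(x,y)$ and is the least $x\geq0$ with $F_n(x,y)\le x$.
\item If $x>0$, $y>0$ and $x=F_n(x,y)$, then $y\in D_n$ and $x=G_n(y)$.
\item $\Psi_{n,y}(w)$ is nondecreasing in $y$ and in $w$. For $\lambda\geq1$ and $h\geq0$,
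\[
\Psi_{n,y}(\lambda w)\le\lambda\Psi_{n,y}(w),\qquad \Psi_{n,y}(w+h)\le\Psi_{n,y}(w)+G_n'(y)h,
\]
where $G_n'$ is the Jacobian matrix.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 follows from $G_n(y)=\sum_kB_n(y)^kF_n(0,0)$.

For item 2, the matrix with entries $B_n(y)_{ij}x_j/x_i$ is substochastic, and the row of a triple that has a pop rule has sum below $1$. By induction on the length of a path witnessing membership in $I$, every index leads to such a row through positive entries. So the spectral radius is below $1$.

For item 3, $G_n$ is a power series with nonnegative coefficients, so $G_n$ and $G_n'$ are nondecreasing. This gives the monotonicity and the last inequality. It also shows that for $0\le w'\le y$ the map $\lambda\mapsto\Psi_{n,y}(\lambda w')$ is concave on $[0,1]$. With $w'=\min(\lambda w,y)$ we obtain $\Psi_{n,y}(\lambda w)=\Psi_{n,y}(w')\le\lambda\Psi_{n,y}(w'/\lambda)\le\lambda\Psi_{n,y}(w)$.
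\end{proof}

\section{A formal solution}\label{sec:formal}

\subsection{Hahn series}

Let $\hahn$ be the field of formal sums $f=\sum_{a\in\real}f_an^{-a}$ with real coefficients and well-ordered support. The \emph{valuation} $v(f)$ is the least element of the support, with $v(0)=\infty$. We set $f>0$ when $f_{v(f)}>0$. Thus $n$ exceeds every real number, and every element is bounded by a power of $n$. In $\hahn$, the symbol $o(1)$ denotes an element of positive valuation. The field $\hahn$ is real closed, and every nested family of balls $\mathcal B(c,a)=\{f\mid v(f-c)\geq a\}$ has a common point~\cite{ADH17}.

A \emph{Puiseux series} is an element with support in $\frac1m\integer$ for some $m$. These elements form a subfield. A \emph{Puiseux polynomial} is a Puiseux series with finite support.

The \emph{shift} $\sigma$ substitutes $n+1$ for $n$, that is, $\sigma f=\sum_af_an^{-a}(1+1/n)^{-a}$ with the binomial series. It is an automorphism of the ordered field $\hahn$. For $f\neq0$,
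\begin{equation}\label{eq:shift}
\sigma f=\Big(1-\frac{v(f)+o(1)}{n}\Big)f .
\end{equation}

We use the following facts of real algebraic geometry~\cite{BPR06}.
\begin{itemize}
\item[(A1)] The theory of real closed fields has effective quantifier elimination. A satisfiable formula with rational coefficients has a computable real algebraic solution.
\item[(A2)] A real semi-algebraic function of $n$ is given, for large $n$, by a convergent Puiseux series. We identify it with this element of $\hahn$, and then $f(n+1)$ is $\sigma f$. A first-order statement with such parameters holds in $\hahn$ if and only if it holds in $\real$ for all large $n$.
\item[(A3)] Suppose that, for each small $\eps>0$, a first-order property of $(\eps,n)$ holds for all large $n$. Then there is $K\in\nat$ such that it holds for all small $\eps>0$ and all $n\geq\eps^{-K}$. This is (A2) applied to the threshold, viewed as a function of $1/\eps$.
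\item[(A4)] Over a real closed field, a nondecreasing semi-algebraic map $\Theta$ from a closed box to itself has a least and a greatest fixed point. The least one is the least $x$ with $\Theta(x)\le x$. The usual Knaster--Tarski proof applies, because bounded semi-algebraic sets have coordinatewise infima and suprema.
\end{itemize}
We drop the index $n$ from $\pi_t,F,D,G,\Psi$ when they are read over $\hahn$. By (A2), Lemma~\ref{lem:G} holds over $\hahn$.

\subsection{A fixed point theorem}

Fact (A4) does not apply to an equation involving $\sigma$, which is not semi-algebraic. However, every cut of $\hahn$ is the place where $\sigma$ crosses some semi-algebraic function. The two nontrivial functions below imitate the recurrences satisfied by $n^{-b}\log n$ and $n^{-b}/\log n$.

\begin{lemma}\label{lem:cut}
Let $U$ be an upward closed subset of $\hahn$, different from $\emptyset$ and $\hahn$. There is a nondecreasing semi-algebraic $\tau:\hahn\to\hahn$ such that $\tau(f)\le\sigma f$ for all $f\in U$, and $\tau(f)\geq\sigma f$ for all lower bounds $f$ of $U$.
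\end{lemma}

\begin{proof}
Call a ball \emph{split} if it meets both $U$ and its complement. Balls are convex, so any two split balls intersect and are therefore nested. Let $c$ be a common point of the split balls, and let $b\in\real\cup\{\infty\}$ be the supremum of their parameters $a$. Then $\mathcal B(c,a)$ is split for all $a<b$. Hence an element $f$ with $v(f-c)<b$ lies in $U$ if and only if $f>c$.

We take $\tau(f)=\sigma c+\tau_0(w)$ with $w=f-c$, so that $\sigma f-\tau(f)=\sigma w-\tau_0(w)$.

\smallskip\noindent$\bullet$ {\bf Case $b=\infty$.} Then $U-c$ is $[0,\infty)$ or $(0,\infty)$, and $\tau_0(w)=w/2$ works by~\eqref{eq:shift}.

\smallskip\noindent In the two remaining cases neither $U$ nor its complement has an endpoint. So we may replace $U$ by $-(\hahn\setminus U)$, and $\tau(f)$ by $-\tau(-f)$, when convenient.

\smallskip\noindent$\bullet$ {\bf Case $b<\infty$ and $\mathcal B(c,b)$ not split.} By symmetry assume that this ball is disjoint from $U$. Then $U-c=\{w>0\mid v(w)<b\}$. Put $\tau_0(w)=(1-b/n)w+n^{-b-1}$. For $w\neq 0$,
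\[
n(\sigma w-\tau_0(w))=(b-v(w)+o(1))\,w-n^{-b}.
\]
If $v(w)<b$, this has the sign of $w$. If $v(w)\geq b$ it is negative, as it is for $w=0$.

\smallskip\noindent$\bullet$ {\bf Case $b<\infty$ and $\mathcal B(c,b)$ split.} After adding a real multiple of $n^{-b}$ to $c$, we have $c+\lambda n^{-b}\in U$ for all real $\lambda>0$ and for no real $\lambda<0$. By the definition of $b$, the set $\{f\mid v(f-c)>b\}$ lies on one side of the cut. By symmetry assume that it is disjoint from $U$. Then $U-c=\{w>0\mid v(w)\le b\}$. Put
\[
\tau_0(w)=\frac w2\quad(w\le0),\qquad \tau_0(w)=\Big(1-\frac{b+\min(1,n^bw)}{n}\Big)w\quad(w\geq0).
\]
This function is nondecreasing, and $\sigma w\le\tau_0(w)$ for $w\le0$. For $w>0$,
\[
n(\sigma w-\tau_0(w))=\big(b-v(w)+\min(1,n^bw)+o(1)\big)\,w .
\]
If $v(w)\le b$, the minimum exceeds some positive real, so this is positive. If $v(w)>b$, the minimum is $o(1)$, so this is negative.
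\end{proof}

\begin{theorem}\label{thm:fix}
Let $\Theta:[0,1]^d\times[0,1]^d\to[0,1]^d$ be nondecreasing and semi-algebraic over $\hahn$. Then $S=\{x\in[0,1]^d\mid\Theta(x,\sigma x)\le x\}$ has a least element $z$, and $\Theta(z,\sigma z)=z$.
\end{theorem}

\begin{proof}
The set $S$ contains the vector $1$. Let $U_i$ be the upward closure of its $i$-th projection, and let $\tau_i$ be given by Lemma~\ref{lem:cut}. Since $\sigma$ preserves $[0,1]$, we may clip $\tau_i$ to $[0,1]$ and keep its properties on $[0,1]$. Write $\tau(x)=(\tau_i(x_i))_i$. Let $z$ be the least fixed point of $x\mapsto\Theta(x,\tau(x))$, given by (A4).

Every $x\in S$ satisfies $\tau(x)\le\sigma x$, hence $\Theta(x,\tau(x))\le x$, hence $z\le x$. So each $z_i$ is a lower bound of $U_i$, and $\sigma z\le\tau(z)$. It follows that $z'=\Theta(z,\sigma z)\le z$, so $z$ is the least element of $S$. By monotonicity $z'\in S$, and thus $z'=z$.
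\end{proof}

\subsection{The least formal solution}

Theorem~\ref{thm:fix} needs an invariant box, whereas $F$ only preserves substochastic vectors. We overcome this by passing from probabilities to capacities~\cite{Cho54}.

\begin{proposition}\label{prop:z}
There is a least $z\in\hahn_{\geq0}^I$ with $F(z,\sigma z)\le z$. It satisfies $0<z\le1$, $\sigma z\in D$ and $z=G(\sigma z)$.
\end{proposition}

\begin{proof}
A \emph{capacity} is a nondecreasing map $\chi:2^Q\to[0,1]$ with $\chi(\emptyset)=0$. For $f\in[0,1]^Q$ and $q\in Q$ put
\[
C(\chi,f)=\int_0^1\chi(\{f>\lambda\})\,d\lambda,\qquad \chi_*(q)=\min_{T\not\ni q}\big(\chi(T\cup\{q\})-\chi(T)\big).
\]
The integral is a finite sum, so $C$ is semi-algebraic and is defined over $\hahn$. It is nondecreasing in both arguments, with values in $[0,1]$. For $T\subseteq T'$ we have $\chi(T')-\chi(T)\geq\sum_{q\in T'\setminus T}\chi_*(q)$. Integration gives
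\begin{equation}\label{eq:choquet}
C(\chi,f')-C(\chi,f)\geq\sum_q\chi_*(q)\,(f'(q)-f(q))\qquad\text{for } f\le f'.
\end{equation}

Take unknowns $\xi[p,X,T]\in[0,1]$ for $\emptyset\neq T\subseteq Q$. Let $\hat\xi[p,X,T]$ be the maximum of $\xi[p,X,T']$ over nonempty $T'\subseteq T$, with $\hat\xi[p,X,\emptyset]=0$. Define
\[
\Theta(\xi,\xi')[p,X,T]=\sum_{t:\,pX\to q,\ q\in T}\pi_t+\sum_{t:\,pX\to rYZ}\pi_t\,C\big(\hat\xi'[r,Y,\cdot],\ \hat\xi[\cdot,Z,T]\big).
\]
Theorem~\ref{thm:fix} gives a solution of $\xi=\Theta(\xi,\sigma\xi)$. The right side is nondecreasing in $T$, so $\xi=\hat\xi$. The equation also holds for $T=\emptyset$, with both sides $0$.

Let $y[p,X,q]=\xi[p,X,\cdot]_*(q)\in[0,1]$. For $T\not\ni q$, subtract the equations for $T\cup\{q\}$ and $T$, and apply~\eqref{eq:choquet}:
\[
\xi[p,X,T\cup\{q\}]-\xi[p,X,T]\geq\sum_{t:\,pX\to q}\pi_t+\sum_{t:\,pX\to rYZ}\pi_t\sum_{q'}\sigma y[r,Y,q']\;y[q',Z,q].
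\]
Minimising over $T$ and restricting to $I$ gives $F(y,\sigma y)\le y\le1$.

Now apply Theorem~\ref{thm:fix} to $\min(F,1)$, and let $z$ be the resulting least element. Since $z\le y$, we have $F(z,\sigma z)\le1$, so $z=F(z,\sigma z)$. If $x\geq0$ and $F(x,\sigma x)\le x$, then $z\le\min(x,1)$, so $z$ is least. Positivity of $z$ follows by induction on the length of a path witnessing membership in $I$. Lemma~\ref{lem:G}(2) gives the remaining claims.
\end{proof}

We shall use the minimality of $z$ in the following form:
\begin{equation}\label{eq:min}
\text{if } w\in\hahn^I_{\geq0}\text{ and } w\le\Psi_{\sigma z}(\sigma w),\text{ then } w=0.
\end{equation}
Indeed, for such a $w$ we have $w\le G(\sigma z)=z$, and $x=z-w$ satisfies $x':=G(\sigma x)\le x$. Then $F(x',\sigma x')\le F(x',\sigma x)=x'$, so $z\le x'\le x$.

\begin{lemma}\label{lem:puiseux}
Let $f\in\hahn$ have its support in $\rat$. If $f,\sigma f,\ldots,\sigma^df$ are algebraically dependent over $\real(n)$ for some $d$, then $f$ is a Puiseux series.
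\end{lemma}

The proof is in the Appendix.

\begin{proposition}\label{prop:puiseux}
The coordinates of $z$ are Puiseux series.
\end{proposition}

\begin{proof}
Let $\varphi:\real\to\real$ be $\rat$-linear and zero on $\rat$. The map $\sum f_an^{-a}\mapsto\sum e^{\varphi(a)}f_an^{-a}$ is an automorphism of the ordered field $\hahn$. It fixes $\real(n)$ and commutes with $\sigma$, so it fixes the least solution $z$. For each irrational $a$, some such $\varphi$ has $\varphi(a)\neq0$. Hence all exponents of $z$ are rational.

Let $d=|I|$. Since $z=G(\sigma z)$ and $G$ is rational, the coordinates of $z,\sigma z,\ldots,\sigma^dz$ lie in the field generated over $\real(n)$ by those of $\sigma^dz$. This field has transcendence degree at most $d$, so Lemma~\ref{lem:puiseux} applies to each $z_i$.
\end{proof}

The next lemma says that the linearisation at $z$ contracts perturbations which decay fast enough. This holds even for critical automata.

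\begin{lemma}\label{lem:barrier}
Let $M=G'(\sigma z)$. There are $\kappa\in\nat$ and, for each large integer $L$, a vector $h_L$ of Puiseux series such that:
\begin{enumerate}
\item the row sums of $M$ are at most $n^\kappa$;
\item if $\|w\|\le n^{-\kappa}$, then $\sigma z+w\in D$ and $\|G(\sigma z+w)-z-Mw\|\le n^\kappa\|w\|^2$;
\item $0<h_L\le n^{\kappa-L}$ and $h_L-M\sigma h_L\geq n^{-L-\kappa-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items 1 and 2 hold for large $\kappa$. Indeed, $\sigma z$ is interior to $D$, the map $G$ is rational and regular there, and the constants of Taylor's formula are bounded by powers of $n$.

By (A1), the Perron--Frobenius theorem holds over $\hahn$. So there are $\rho\geq0$ and a nonzero $w\geq0$ with $Mw=\rho w$, and $\lambda\Id-M$ has a nonnegative inverse for every $\lambda>\rho$.

Suppose that $n(\rho-1)$ exceeds every real. Let $e=n^{-L}w$, with $L$ so large that $e\le\min(\sigma z,n^{-\kappa})$ and $n^\kappa\|e\|^2\le e_i/n$ whenever $e_i>0$. By~\eqref{eq:shift}, $\sigma e\geq(1-C/n)e$ for some real $C>0$. Item 2 gives
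\[
\Psi_{\sigma z}(\sigma e)\geq(1-C/n)\rho\,e-n^\kappa\|e\|^2\geq(1+1/n)e-n^\kappa\|e\|^2 .
\]
Since also $\Psi_{\sigma z}\geq0$, we get $\Psi_{\sigma z}(\sigma e)\geq e$. This contradicts~\eqref{eq:min}.

Hence $\rho<1+C/n$ for some real $C>0$. Let $g$ solve $((1+C/n)\Id-M)g=1$. It is a positive vector of Puiseux series, and $Mg\le(1+C/n)g$. Enlarge $\kappa$ so that $n^{-\kappa}\le g\le n^\kappa$, and put $h_L=n^{-L}g$. For large $L$, \eqref{eq:shift} gives $\sigma h_L\le(1-(C+2)/n)h_L$. Hence $M\sigma h_L\le(1-1/n)h_L$, and item 3 follows.
\end{proof}

\section{Sublinear recurrences}\label{sec:sublinear}

We must now exclude that the actual probabilities lie below $z$. The possible deficit satisfies an inequality of the following kind. This section does not refer to pushdown automata.

\begin{definition}
A \emph{sublinear recurrence} of order $L\in\nat$ is a semi-algebraic map $(n,w)\mapsto\Phi_n(w)\in[n^{-L},2]^d$, defined for large real $n$ and $w\in\real^d_{\geq0}$. It is nondecreasing in $w$ and satisfies $\Phi_n(\lambda w)\le\lambda\Phi_n(w)$ for $\lambda\geq1$.
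\begin{itemize}
\item A \emph{numerical subsolution} is a sequence $e(n)\in\real^d_{\geq0}$ with $e(n)\le\Phi_n(e(n+1))$ for all large integers $n$.
\item A \emph{formal subsolution} is a vector $w\in\hahn^d_{\geq0}$ with $w\le\Phi(\sigma w)$.
\end{itemize}
\end{definition}

\head{Notations.}
For $b\in\real^d$, let $\theta_bw=((1-b_i/n)w_i)_i$. By~\eqref{eq:shift}, this approximates the shift on vectors of valuation $b$. For large $n$, let $E(b,n)$ be the greatest fixed point of $w\mapsto\Phi_n(\theta_bw)$ in $[0,2]^d$. It is semi-algebraic in $(b,n)$ and nonincreasing in $b$. Hence $\nu(b)=v(E(b,\cdot))\in[0,L]^d$ is nondecreasing in $b$.

One can compute an integer $m$ such that $\nu(b)\in\frac1m\integer^d$ for all real $b$. To do so, describe the graphs of the $E_i$ by quantifier-free formulas, and let $k$ bound the degrees in these formulas. For fixed $b$, the function $E_i(b,\cdot)$ is a root of a nonzero polynomial over $\real[n]$ of degree at most $k$. Two terms of this polynomial then have the same valuation, so $m=k!$ works. If $\Phi$ depends semi-algebraically on real parameters, we choose one $m$ for all their values.

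\begin{definition}
A vector $\mu\in\frac1m\integer^d\cap[0,L]^d$ is a \emph{profile} of $\Phi$ if there is a real vector $b\geq\mu$ for which the limits
\[
\ell_i(\eps)=\lim_{n\to\infty}n^{\mu_i}E_i(b-\eps,n)\in[0,\infty]
\]
satisfy two conditions:
\begin{itemize}
\item $\ell_i(\eps)>0$ for all $i$ and all $\eps>0$;
\item $\inf_{\eps>0}\ell_i(\eps)>0$ for all $i$ such that $b_i=\mu_i$.
\end{itemize}
\end{definition}

There are finitely many candidates $\mu$. For each of them, being a profile is a first-order condition on the parameters of $\Phi$.

\begin{proposition}\label{prop:profile}
Let $\Phi$ be a sublinear recurrence.
\begin{enumerate}
\item For every numerical subsolution $e$ there is a profile $\mu$ with $e_i(n)\le n^{-\mu_i+o(1)}$ for all $i$.
\item For every profile $\mu$ there is a formal subsolution $w$ with $v(w)\le\mu+1$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of item 1]
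The sequence $\max(e(n),n^{-L})$ is again a numerical subsolution, so assume $e(n)\geq n^{-L}$. Let
\[
a_i=\liminf_{n\to\infty}\frac{-\log e_i(n)}{\log n}\in[0,L].
\]
We look for a profile $\mu\le a$.

\head{Step 1: if $c_i<a_i$ for all $i$, then $e(n)\le E(c,n)$ for large $n$.}
Write $V(n)=E(c,n)$ and $\nu=\nu(c)$. Put
\[
R_n=\max_i\frac{e_i(n)}{V_i(n)},\qquad \gamma=\max\big(0,\max_i(\nu_i-a_i)\big),\qquad \eps=\min_i(a_i-c_i).
\]
Then $\limsup_n\log R_n/\log n=\max_i(\nu_i-a_i)$. Set $\gamma^+=\gamma+\eps/4$ and $\gamma^-=\max(0,\gamma-\eps/2)$. Let $n$ be large and consider a coordinate $i$.
\begin{itemize}
\item If $\nu_i-a_i\geq\gamma-\eps/2$, then $\nu_i\geq c_i+\gamma+\eps/2$. So~\eqref{eq:shift} gives
\[
e_i(n+1)\le R_{n+1}V_i(n+1)\le(1-\gamma^+/n)R_{n+1}\,(1-c_i/n)V_i(n).
\]
\item Otherwise $\nu_i-a_i<\gamma^-$, so $e_i(n+1)\le n^{\gamma^-}(1-c_i/n)V_i(n)$.
\end{itemize}
Since $\Phi_n(\theta_cV(n))=V(n)$, monotonicity and sublinearity yield
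\[
R_n\le\max\big(n^{\gamma^-},\,(1-\gamma^+/n)R_{n+1}\big).
\]
Suppose that $R_n>n^{\gamma^-}$ for some large $n$. Then $R_{n+1}\geq(1+\gamma^+/n)R_n>(n+1)^{\gamma^-}$. By induction $R_n$ grows at least like $n^{\gamma^+}$, which is impossible because $\gamma^+>\gamma$. So $R_n\le n^{\gamma^-}$ for large $n$. This forces $\gamma\le\gamma^-$, hence $\gamma=\gamma^-=0$ and $R_n\le1$.

\head{Step 2: choice of $b$ and $\mu$.}
Fix $\eta>0$ such that no interval $(a_i-2\eta,a_i)$ meets $\frac1m\integer$. For $J\subseteq\{1,\ldots,d\}$, let $b^J_i=a_i-\eta$ if $i\in J$, and $b^J_i=a_i$ otherwise. By Step 1, $\nu(b^J-\eps)\le a$ for all $\eps>0$.

Call $J$ \emph{low} if $\nu_i(b^J-\eps)<a_i$ for all $i\in J$ and all $\eps>0$. The empty set is low. Choose a maximal low set $J$, and put $b=b^J$. The map $\eps\mapsto\nu(b-\eps)$ is nonincreasing and takes finitely many values. Let $\mu\le a$ be its value for small $\eps$.

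For $i\in J$ we have $\mu_i<a_i$, hence $\mu_i\le a_i-2\eta<b_i$. For $i\notin J$ we have $\mu_i=a_i=b_i$, because otherwise $J\cup\{i\}$ would be low by monotonicity of $\nu$. All the $\ell_i(\eps)$ are positive, since $\nu(b-\eps)\le\mu$. It remains to prove $\inf_\eps\ell_i(\eps)>0$ for $i\notin J$.

\head{Step 3: letting $\eps$ depend on $n$.}
For $i\in J$, fix a rational $r_i\in(\mu_i,a_i)$. Then $e_i(n)\le n^{-r_i}$ for large $n$. For each small $\eps>0$, the following inequalities hold for large $n$:
\begin{align*}
E_i(b-\eps,n+1)&\le(1-(b_i-\eps)/n)\,E_i(b-\eps,n)&&(i\notin J),\\
(n+1)^{-r_i}&\le(1-(b_i-\eps)/n)\,E_i(b-\eps,n)&&(i\in J).
\end{align*}
The first follows from~\eqref{eq:shift} and $\mu_i=b_i$, and the second from $r_i>\mu_i$. By (A3), they hold for all small $\eps$ and all $n\geq\eps^{-K}$, for some $K\geq 1$.

In this range, $e(n+1)\le E(b-\eps,n+1)$ implies $e(n+1)\le\theta_{b-\eps}E(b-\eps,n)$, and therefore $e(n)\le E(b-\eps,n)$. Step 1 provides the premise for large $n$. By downward induction,
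\begin{equation}\label{eq:uniform}
e(n)\le E(b-\eps,n)\qquad\text{for all small }\eps>0\text{ and all integers }n\geq\eps^{-K}.
\end{equation}

Suppose that $\inf_\eps\ell_i(\eps)=0$ for some $i\notin J$. For small $\eps$, the function $\ell_i$ is finite, nondecreasing and semi-algebraic. So $\ell_i(\eps)<\eps^k$ for small $\eps$, with some rational $k>0$. By (A3), after enlarging $K$, we have $E_i(b-\eps,n)\le\eps^kn^{-a_i}$ for $n\geq\eps^{-K}$. Taking $\eps=n^{-1/K}$ in~\eqref{eq:uniform} gives $e_i(n)\le n^{-a_i-k/K}$ for all large $n$. This contradicts the definition of $a_i$.
\end{proof}

\begin{proof}[Proof of item 2]
Let $b$ witness that $\mu$ is a profile. Put $r_i=\mu_i$ if $b_i=\mu_i$. Otherwise choose a rational $r_i$ with $\mu_i<r_i<\min(b_i,\mu_i+1)$. There is a real $c>0$ such that, for every $\eps>0$ and every $i$, we have $E_i(b-\eps,n)\geq c\,n^{-r_i}$ for large $n$. By (A3) this holds for small $\eps$ and $n\geq\eps^{-K}$, for some $K\geq1$.

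Let $b'=b-n^{-1/K}$ and $u(n)=E(b',n)$. This function is semi-algebraic, and in $\hahn$ it satisfies
\[
v(u)\le r\le b,\qquad u=\Phi(\theta_{b'}u).
\]
By~\eqref{eq:shift} there is a real $\beta>0$ with $\theta_{b'}u\le(1+n^{-1-\beta})\,\sigma u$. The scalar $\lambda=1-n^{-\beta/2}$ satisfies $0<\lambda<1$ and $\sigma\lambda\geq(1+n^{-1-\beta})\lambda$. So $w=\lambda u$ satisfies
\[
\Phi(\sigma w)\geq\Phi(\lambda\,\theta_{b'}u)\geq\lambda\,\Phi(\theta_{b'}u)=w,
\]
and $v(w)=v(u)\le\mu+1$.
\end{proof}

\section{Framing the return probabilities}\label{sec:framing}

We now enclose $x^*$ between two Puiseux polynomials, in a way that an algorithm can check.

\begin{definition}
Let $y$ and $\bar y$ be nonnegative vectors of Puiseux polynomials, and let $K,L\in\nat$.
\begin{itemize}
\item $\bar y$ is an \emph{upper certificate} if $\sigma\bar y\in D$ and $G(\sigma\bar y)\le\bar y$.
\item $(y,L)$ is a \emph{lower certificate of precision $K$} if
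\[
\sigma y\in D,\qquad G(\sigma y)\le1,\qquad y\le G(\sigma y)+n^{-L},
\]
and every profile $\mu$ of $\Phi_n(w)=\Psi_{n,y(n+1)}(w)+n^{-L}$ satisfies $\mu_i>K$ for all $i$.
\end{itemize}
\end{definition}

By Lemma~\ref{lem:G}(3), this $\Phi$ is a sublinear recurrence of order $L$.

\begin{lemma}[Soundness]\label{lem:sound}
For such certificates, $y(n)-n^{-K}\le x_n^*\le\bar y(n)$ for all large $n$.
\end{lemma}

\begin{proof}
For large $n$, the vectors $x_n=G_n(\bar y(n+1))$ satisfy $x_n\le\bar y(n)$. Hence $F_n(x_n,x_{n+1})\le F_n(x_n,\bar y(n+1))=x_n$, and~\eqref{eq:least} gives the upper bound.

Let $e(n)=(y(n)-x_n^*)^+$. The vector $x'=y(n+1)-e(n+1)$ lies in $D_n$ and below $x^*_{n+1}$. So $F_n(x^*_n,x')\le x^*_n$, which gives $x_n^*\geq G_n(x')$. Therefore
\[
y(n)-x^*_n\le G_n(y(n+1))+n^{-L}-G_n(x')=\Phi_n(e(n+1)).
\]
Thus $e$ is a numerical subsolution, and Proposition~\ref{prop:profile}(1) gives $e(n)\le n^{-K}$ for large $n$.
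\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
For every $K$ there are an upper certificate $\bar y$ and a lower certificate $(y,L)$ of precision $K$, with $y\le z\le\bar y\le y+n^{-K}$.
\end{lemma}

\begin{proof}
Let $M$, $\kappa$ and $h_L$ be as in Lemma~\ref{lem:barrier}, and let $L$ be large.

Since $z+h_L$ consists of Puiseux series, it has a truncation $\bar y$ with $\|\bar y-z-h_L\|\le n^{-2L}$. Then $\bar y\geq z$ and $\sigma\bar y\in D$. Lemma~\ref{lem:barrier} gives
\[
G(\sigma\bar y)\le z+M\sigma h_L+n^{3\kappa+1-2L}\le z+h_L-n^{-L-\kappa-1}+n^{3\kappa+1-2L}\le\bar y .
\]
So $\bar y$ is an upper certificate.

Choose a vector $y\geq0$ of Puiseux polynomials with $0\le z-y\le n^{-2L}$. Then $\sigma y\in D$ and $G(\sigma y)\le z\le1$. Moreover, by Lemma~\ref{lem:G}(3),
\[
G(\sigma y)\geq z-M\sigma(z-y)\geq y-n^{-L}.
\]
Let $w$ be a formal subsolution of the associated $\Phi$. Put $h=h_{L-\kappa-1}$, so that $M\sigma h+n^{-L}\le h$, and put $u=(w-h)^+$. Again by Lemma~\ref{lem:G}(3),
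\[
w\le\Psi_{\sigma z}(\sigma u+\sigma h)+n^{-L}\le\Psi_{\sigma z}(\sigma u)+M\sigma h+n^{-L}\le\Psi_{\sigma z}(\sigma u)+h .
\]
Hence $u\le\Psi_{\sigma z}(\sigma u)$, and $u=0$ by~\eqref{eq:min}. So every formal subsolution is at most $h\le n^{2\kappa+1-L}$. By Proposition~\ref{prop:profile}(2), every profile satisfies $\mu\geq L-2\kappa-2$. For large $L$ this exceeds $K$, and $\bar y-y\le n^{-K}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, the Puiseux series $z$ is an asymptotic expansion of $x_n^*$. Its exponents are nonnegative because $0<z\le1$.

Given $K$, enumerate the integers $L$ and the finite sets of rational exponents for $y$ and $\bar y$. For each choice, regard the coefficients of $y$ and $\bar y$ as real unknowns, and consider the following three conditions:
\begin{itemize}
\item $\bar y$ is an upper certificate;
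\item $(y,L)$ is a lower certificate of precision $K$;
\item $\bar y\le y+n^{-K}$.
\end{itemize}
By (A2) and the definition of profiles, they form a computable first-order formula with rational coefficients. We test its satisfiability with (A1).

By Lemma~\ref{lem:complete} some test succeeds, and (A1) then yields a solution with real algebraic coefficients. By Lemma~\ref{lem:sound}, $x_n^*=y(n)+O(n^{-K})$. Since asymptotic expansions are unique, $y$ and $z$ have the same terms of exponent below $K$.
\end{proof}

\section{Decisiveness}\label{sec:decisiveness}

\subsection{Weights depending on the height}

An asymptotic expansion cannot distinguish zero from an exponentially small quantity. This causes no difficulty, because the probabilities of never returning cannot be small at all heights unless the automaton terminates.

For an automaton in normal form, let $u_n(pX)=1-\sum_qx_n^*[p,X,q]$. A head $pX$ is \emph{blocked} if no triple $(p,X,q)$ lies in $I$. It is \emph{leaky} if $u_n(pX)$ is not $O(n^{-2})$. By Theorem~\ref{thm:expansion} with $K=2$, the leaky heads are computable, and a leaky head has $u_n(pX)>0$ for all large $n$.

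\begin{lemma}\label{lem:gap}
The automaton terminates almost surely from $s_0$ if and only if, among the configurations reachable from $s_0$, none has a blocked head and only finitely many have a leaky head.
\end{lemma}

\begin{proof}
If one of the two conditions fails, some reachable configuration has head $pX$ and height $n$ with $u_n(pX)>0$. So termination is not almost sure.

Assume that both conditions hold. Let $\bar u_n$ be the maximum of $u_n(pX)$ over the heads of reachable configurations of height $n$, or $0$ if there is none. Then $\bar u_n=O(n^{-2})$. Fix $N\geq 1$ with $\sum_{n\geq N}\bar u_n\le\frac12$.

Consider a path from a reachable configuration of height $k\geq N$ that never goes below height $N$. For some $n\in[N,k]$, it reaches height $n$ and never reaches height $n-1$. By the strong Markov property, such paths have probability at most $\sum_{n=N}^k\bar u_n\le\frac12$.

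Since no reachable head is blocked, every reachable configuration can empty its stack. So almost every non-terminating path visits each configuration finitely often, and its height tends to infinity. Suppose that such paths have positive probability. Then for some $j$, the event $\Omega$ that the height is at least $N$ from time $j$ on has positive probability.

By L\'evy's zero-one law, the conditional probability of $\Omega$ given the first $i$ steps tends to $1$ almost surely on $\Omega$. By the bound above, it is at most $\frac12$ for all $i\geq j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The weights are positive, so reachability is that of the underlying pushdown system. Hence $Pre^*(A)$ and the set of configurations reachable from $s_0$ are effectively regular~\cite{BEM97,EKS03}.

\smallskip\noindent$\bullet$ {\bf Termination.} The two conditions of Lemma~\ref{lem:gap} are an emptiness test and a finiteness test on regular sets.

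\smallskip\noindent$\bullet$ {\bf Decisiveness.} The set $T=A\cup\overline{Pre^*(A)}$ is regular. It contains the configurations with empty stack, since these are absorbing.

Take a deterministic finite automaton that reads the stack from the bottom and determines membership in $T$ for each control state. As in~\cite{EKS03}, store in each cell the state that this automaton reaches on the cells below. Heights and probabilities are unchanged, and membership in $T$ now depends only on the head.

Replace the rules of each head in $T$ by a single pop leading to a new state, which pops every symbol. The resulting polynomial pPDA terminates with probability $\prob_{s_0}(\mathbf FT)$. So decisiveness reduces to almost-sure termination.

\smallskip\noindent$\bullet$ {\bf Reachability.} We have $\prob_{s_0}(\mathbf FA)=1$ if and only if the chain is decisive and no path from $s_0$ reaches $\overline{Pre^*(A)}$ while avoiding $A$. With a similar annotation for $A$, the second condition is a pushdown reachability question.

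\smallskip\noindent$\bullet$ {\bf Repeated reachability.} Take two copies of $Q$ and start in the first. In the first copy, duplicate each rule with the same weight, and let the duplicate lead to the second copy. The second copy keeps the original rules.

Let $A'$ consist of the configurations of $A$ in the second copy, together with those of $A$ in the first copy to which no rule applies. The probability of reaching $A'$ is
\[
\sum_{k\geq1}2^{-k}\,\prob_{s_0}(A\text{ is visited at some time}\geq k).
\]
It equals $1$ if and only if $\prob_{s_0}(\mathbf{GF}A)=1$.
\end{proof}

\subsection{Weights depending on the symbol counts}

The height is the sum of the numbers of occurrences of the stack symbols. If the weights can read these numbers separately, decidability is lost. As in~\cite{FHY23}, we reduce from Hilbert's tenth problem, which is undecidable~\cite{Mat70}.

\begin{proposition}\label{prop:parikh}
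Decisiveness w.r.t.\ a regular set is undecidable for pPDA whose weights are polynomials in the numbers of occurrences of the stack symbols. This holds with two control states, and with polynomials having nonnegative coefficients and a positive constant term.
\end{proposition}

\begin{proof}
Given $P\in\integer[X_1,\ldots,X_k]$, write $1-2P^2=W_+-W_-$, where $W_+$ and $W_-$ have nonnegative coefficients and positive constant terms.

The automaton starts in state $p$ with a bottom symbol. In state $p$ it pushes one of $Y_1,\ldots,Y_k$, or it pushes $Z$ and moves to state $q$. All these rules have weight $1$. This phase ends almost surely, and every vector $\mathbf m\in\nat^k$ of counts of the $Y_i$ has positive probability.

In state $q$, the rules are $qZ\to qZZ$ with weight $W_+(\mathbf m)$ and $qZ\to q$ with weight $W_-(\mathbf m)$. Let $A$ be the set of configurations in state $q$ whose top symbol is not $Z$. It can be reached from every reachable configuration.

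In the second phase, the number of $Z$'s performs a random walk with constant bias. The bias is downward if $P(\mathbf m)\neq0$ and upward if $P(\mathbf m)=0$. So the chain is decisive if and only if $P$ has no root in $\nat^k$.
\end{proof}

\section{Conclusion and perspectives}\label{sec:conclusion}

The following table gives the status of decisiveness for pPDA and regular targets, where D stands for decidable and U for undecidable.

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
weights read & constant & polynomial & computable\\
\hline
the height & D~\cite{EKM06} & D [Theorem~\ref{thm:main}] & U~\cite{FHY23}\\
\hline
the symbol counts & D~\cite{EKM06} & U [Proposition~\ref{prop:parikh}] & U~\cite{FHY23}\\
\hline
\end{tabular}
\end{center}

Our algorithm searches for certificates, and we give no bound on its running time. Such a bound would follow from effective bounds on the denominator in Theorem~\ref{thm:expansion} and on the constants in Lemma~\ref{lem:barrier}. We also leave open the finiteness of the expected termination time, and qualitative model checking for all $\omega$-regular properties. Finally, Theorem~\ref{thm:fix} assumes only monotonicity, so it may be useful for recursive decision processes and games with dynamic weights.

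\begin{thebibliography}{99}
\bibitem{AHM07} P.~A. Abdulla, N.~Ben Henda, R.~Mayr. Decisive Markov chains. \emph{Log. Methods Comput. Sci.} 3(4:7), 2007.
\bibitem{ADH17} M.~Aschenbrenner, L.~van den Dries, J.~van der Hoeven. \emph{Asymptotic Differential Algebra and Model Theory of Transseries}. Princeton University Press, 2017.
\bibitem{BBH24} B.~Barbot, P.~Bouyer, S.~Haddad. Beyond decisiveness of infinite Markov chains. FSTTCS 2024. arXiv:2409.18670.
\bibitem{BPR06} S.~Basu, R.~Pollack, M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.
\bibitem{BK76} T.~Bewley, E.~Kohlberg. The asymptotic theory of stochastic games. \emph{Math. Oper. Res.} 1(3), 1976.
\bibitem{BEM97} A.~Bouajjani, J.~Esparza, O.~Maler. Reachability analysis of pushdown automata: application to model-checking. CONCUR 1997.
\bibitem{CF12} J.~Cano, P.~Fortuny Ayuso. Power series solutions of non-linear $q$-difference equations and the Newton--Puiseux polygon. arXiv:1209.0295.
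\bibitem{Cho54} G.~Choquet. Theory of capacities. \emph{Ann. Inst. Fourier} 5, 1954.
\bibitem{EKM06} J.~Esparza, A.~Ku\v{c}era, R.~Mayr. Model checking probabilistic pushdown automata. \emph{Log. Methods Comput. Sci.} 2(1), 2006.
\bibitem{EKS03} J.~Esparza, A.~Ku\v{c}era, S.~Schwoon. Model checking LTL with regular valuations for pushdown systems. \emph{Inf. Comput.} 186(2), 2003.
\bibitem{EY09} K.~Etessami, M.~Yannakakis. Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. \emph{J. ACM} 56(1), 2009.
\bibitem{FHY23} A.~Finkel, S.~Haddad, L.~Ye. About decisiveness of dynamic probabilistic models. CONCUR 2023. arXiv:2305.19564.
\bibitem{FHY23b} A.~Finkel, S.~Haddad, L.~Ye. Introducing divergence for infinite probabilistic models. arXiv:2308.08842.
\bibitem{FHYJF25} G.~Fougea, S.~Haddad, L.~Ye, S.~Jain, A.~Finkel. Tightening the frontier of decidability for decisiveness. 2025.
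\bibitem{GS91} D.~Grigoriev, M.~Singer. Solving ordinary differential equations in terms of series with real exponents. \emph{Trans. Amer. Math. Soc.} 327, 1991.
\bibitem{Kap42} I.~Kaplansky. Maximal fields with valuations. \emph{Duke Math. J.} 9, 1942.
\bibitem{Lam60} J.~Lamperti. Criteria for the recurrence or transience of stochastic process I. \emph{J. Math. Anal. Appl.} 1, 1960.
\bibitem{LW15} C.~H. Lo, A.~R. Wade. Non-homogeneous random walks on a half strip with generalized Lamperti drifts. arXiv:1512.04242.
\bibitem{Mat70} Yu.~Matiyasevich. Enumerable sets are Diophantine. \emph{Dokl. Akad. Nauk SSSR} 191, 1970.
\bibitem{Mat09} M.~Matusinski. Differential Puiseux theorem in generalized series fields of finite rank. arXiv:0902.1758.
\bibitem{WK23} T.~Winkler, J.-P. Katoen. Certificates for probabilistic pushdown automata via optimistic value iteration. arXiv:2301.08657.
\bibitem{Yuan26} X.~Yuan. Zero-energy asymptotic motions and Arnold's instability problem. arXiv:2611.19880.
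\end{thebibliography}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:puiseux}]
Let $\delta=n(\sigma-\mathrm{id})$. This operator is $\real$-linear and does not decrease valuations. By~\eqref{eq:shift},
\begin{equation}\label{eq:delta}
\delta^jw=\big((-v(w))^j+o(1)\big)\,w\qquad(w\neq0).
\end{equation}
Write $\vec f=(f,\delta f,\ldots,\delta^df)$. This vector is obtained from $(f,\sigma f,\ldots,\sigma^df)$ by an invertible triangular matrix over $\real(n)$. So $P(\vec f)=0$ for some nonzero $P\in\real(n)[Y_0,\ldots,Y_d]$.

Suppose that the exponents of $f$ have unbounded denominators. Put $\Lambda_0=\integer$. For $k\geq1$, let $a_k$ be the least exponent of $f$ outside $\Lambda_{k-1}$, and put $\Lambda_k=\Lambda_{k-1}+\integer a_k$. Each $\Lambda_k$ is a cyclic subgroup of $\rat$, so the construction never stops. The sequence $(a_k)$ is strictly increasing.

Let $f_k$ be the part of $f$ with exponents below $a_k$, and let $w_k=f_k-f$. Then $v(w_k)=a_k$. The series with support in $\Lambda_{k-1}$ form a field that contains $\real(n)$ and $f_k$, and this field is stable under $\delta$.

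Let $\beta_j$ be the least valuation at $\vec f$ of a partial derivative of $P$ of order $j$. Then $\beta_0=\infty$, and $\beta_j<\infty$ for $j=\deg P$. The finitely many lines $a\mapsto\beta_j+ja$ with $\beta_j<\infty$ have distinct slopes. So there is $N\geq1$ such that, for all large $k$,
\begin{equation}\label{eq:dominant}
\beta_N+Na_k<\beta_j+ja_k\qquad\text{for all }j\neq N.
\end{equation}
Choose a partial derivative $\tilde P$ of $P$ of order $N-1$ such that $\min_jv(\partial_j\tilde P(\vec f))=\beta_N$. Expand $\tilde P(\vec f_k)=\tilde P(\vec f+\vec w_k)$ by Taylor's formula at $\vec f$, for large $k$.
\begin{itemize}
\item The constant term has valuation at least $\beta_{N-1}$, which exceeds $\beta_N+a_k$ by~\eqref{eq:dominant}.
\item A term of order $i\geq2$ has valuation at least $\beta_{N-1+i}+ia_k$, which also exceeds $\beta_N+a_k$ by~\eqref{eq:dominant}.
\item By~\eqref{eq:delta}, the linear term equals $\big(\sum_jc_j(-a_k)^j+o(1)\big)n^{-\beta_N}w_k$, where $c_j$ is the coefficient of $n^{-\beta_N}$ in $\partial_j\tilde P(\vec f)$. The $c_j$ are not all zero and the $a_k$ are distinct, so the sum is nonzero for large $k$.
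\end{itemize}
Hence $v(\tilde P(\vec f_k))=\beta_N+a_k$ for all large $k$. Since $\tilde P(\vec f_k)$ has its support in $\Lambda_{k-1}$, we obtain $\beta_N+a_k\in\Lambda_{k-1}$ for all large $k$.

For such a $k$ this gives $\beta_N\in\Lambda_k$. For $k+1$ it then gives $a_{k+1}\in\Lambda_k$, which contradicts the choice of $a_{k+1}$.
\end{proof}

\end{document}
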